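\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,natbib,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1;#2\rangle}
\DeclareMathOperator*{\argmin}{argmin}

\title{Optimal Projection-Free Rates on Uniformly Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a $q$-uniformly convex set with $q>2$, the Frank-Wolfe algorithm minimizes a smooth convex function with non-vanishing gradient at the rate $\cO(T^{-q/(q-2)})$. We strengthen this theorem of Kerdreux, d'Aspremont and Pokutta in two directions. Under the same assumptions, and in any norm, a Frank-Wolfe method with averaged gradients converges at the rate $\cO(T^{-(q+2)/(q-2)})$. For the original algorithm, the rate $\cO(T^{-q/(q-2)})$ only needs a scaling inequality at the solution, which answers a question of these authors. Both rates are optimal among deterministic methods that access the set by linear minimization, including their dependence on the problem constants. Finally, when the gradient may vanish, a parameter-free restart scheme attains $\cO(T^{-(q+2)/(q-2\theta)})$ under a H\"olderian error bound with exponent $\theta\in[0,1/2]$.
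\end{abstract}

\section{Introduction}
Projection-free methods address the problem
\begin{equation}\label{eq:opt}\tag{OPT}
\min_{x\in\cC} f(x),
\end{equation}
with $f$ smooth and convex and $\cC\subset\R^d$ compact and convex, when $\cC$ is available through a Linear Minimization Oracle (LMO). Their prototype is the algorithm of \citet{FW56}, recalled in Algorithm~\ref{alg:fw}. Without further structure, the best error achievable with $T$ oracle calls is of order $1/T$ \citep{Jag13,Lan13}. Curved sets allow faster rates, and our aim is to determine how much faster.

\begin{algorithm}[h]
\caption{Frank-Wolfe with short steps}\label{alg:fw}
\begin{algorithmic}[1]
\REQUIRE $x_0\in\cC$, smoothness constant $L$.
\FOR{$t=0,1,\dots$}
\STATE $v_t\in\argmin_{v\in\cC}\ip{\nabla f(x_t)}{v}$ and $g_t=\ip{\nabla f(x_t)}{x_t-v_t}$
\STATE $\gamma_t=\min\{1,\,g_t/(L\|v_t-x_t\|^2)\}$, with $\gamma_t=0$ if $g_t=0$
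\STATE $x_{t+1}=(1-\gamma_t)x_t+\gamma_tv_t$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\paragraph{Uniform Convexity.} We measure curvature as in \citep{KdP20}.

\begin{definition}\label{def:uc}
Let $\alpha>0$ and $q\ge2$. A closed convex set $\cC$ is $(\alpha,q)$-uniformly convex for a norm $\|\cdot\|$ if, for all $x,y\in\cC$ and $\eta\in[0,1]$, it contains the ball with center $\eta x+(1-\eta)y$ and radius $\eta(1-\eta)\alpha\|x-y\|^q$.
\end{definition}

The case $q=2$ is strong convexity. For $p>2$, the $\ell_p$ and $p$-Schatten balls satisfy the definition with $q=p$.

\paragraph{Known Convergence Rates.} On strongly convex sets, Algorithm~\ref{alg:fw} converges linearly if $\nabla f$ does not vanish on $\cC$ \citep{LP66,Dun79}, and at the rate $\cO(T^{-2})$ if $f$ is strongly convex \citep{GH15}. \citet{KdP20} extended this theory to $q>2$. Their main result (Theorem~2.2 there) is the rate $\cO(T^{-q/(q-2)})$ when $\|\nabla f\|_*\ge c>0$ on $\cC$. When curvature is assumed only at the solution, they obtain the smaller exponent $1/(1-2/(q(q-1)))$ and ask whether the loss can be avoided (Theorem~2.5 and Remark~2.6). Under a H\"olderian error bound they obtain the exponent $q/(q-2\theta)$ (Theorem~2.10).

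These rates have since been given affine-invariant forms \citep{Pen23}, and the global ones extend to open-loop steps \citep{WPP23}. The exponents have not changed; see the overview in \citep{Pok26a}, which also proves $o(1/T)$ convergence on each fixed instance without any growth assumption. Lower bounds on strongly convex sets are due to \citet{Hal26} for Algorithm~\ref{alg:fw} and to \citet{GL26} for general deterministic methods.

The closest work is \citep{Pok26b}. For strongly convex $f$ in the Euclidean norm, with no assumption on the gradient, it shows that the optimal rate of LMO methods is $T^{-(q+2)/(q-1)}$. The upper bound comes from projected gradient descent, with each projection approximated by an accelerated dual method. To our knowledge, the optimal rate for a non-vanishing gradient was not known under either the global or the local assumption.

\paragraph{Contributions.} Table~\ref{tab:rates} summarizes our results.
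\begin{enumerate}
\item Under the assumptions of \citep[Theorem~2.2]{KdP20}, we raise the exponent from $q/(q-2)$ to $(q+2)/(q-2)$. The method uses one gradient and one LMO call per iteration. The norm is arbitrary and $f$ is merely convex.
\item Algorithm~\ref{alg:fw} itself attains the exponent $q/(q-2)$ under the local assumption alone, which settles the question above.
\item No deterministic LMO method improves on either of these two rates.
\item Under an error bound, we raise the exponent from $q/(q-2\theta)$ to $(q+2)/(q-2\theta)$. For $\theta=1/2$, this extends the rate of \citet{Pok26b} to all norms and to objectives with only quadratic growth, using a method with no parameters.
\end{enumerate}

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llccl}
\toprule
Set & Objective & \citet{KdP20} & This paper & Optimal exponent\\
\midrule
uniformly convex & $\nabla f(x^*)\neq0$ & $\frac{q}{q-2}$ & $\frac{q+2}{q-2}$ & yes (Theorem~\ref{th:lower})\\
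local scaling & $\nabla f(x^*)\neq0$ & $\frac{q(q-1)}{q(q-1)-2}$ & $\frac{q}{q-2}$ & yes (Theorem~\ref{th:lower})\\
uniformly convex & error bound & $\frac{q}{q-2\theta}$ & $\frac{q+2}{q-2\theta}$ & for $\theta=\frac12$ \citep{Pok26b}\\
\bottomrule
\end{tabular}
\caption{Exponents $b$ of the rates $\cO(T^{-b})$, for $q>2$.}\label{tab:rates}
\end{table}

\paragraph{Outline.} Section~\ref{sec:upper} proves the three upper bounds and Section~\ref{sec:lower} the two lower bounds. Section~\ref{sec:examples} specializes the results to norm balls. An elementary recursion is solved in Appendix~\ref{app:rec}.

\paragraph{Notation.} The norm $\|\cdot\|$ has dual norm $\|\cdot\|_*$, and $D$ is an upper bound on the diameter of $\cC$. Throughout, $f$ is convex and $L$-smooth on $\cC$, meaning that $\|\nabla f(x)-\nabla f(y)\|_*\le L\|x-y\|$ for $x,y\in\cC$. We write $X^*$ for the solution set of \eqref{eq:opt}, $x^*$ for one of its elements, $h(x)\triangleq f(x)-f(x^*)$, $h_t\triangleq h(x_t)$, and $s_+\triangleq\max\{s,0\}$.

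\section{Convergence Analysis with Uniformly Convex Constraints}\label{sec:upper}
Theorem~\ref{th:main} gives the faster rate on uniformly convex sets, Theorem~\ref{th:local} treats the local assumption, and Theorem~\ref{th:heb} covers an arbitrary position of the solution. The first and third results use Algorithm~\ref{alg:avg}.

\begin{algorithm}[h]
\caption{Frank-Wolfe with averaged gradients \citep{Lan13}}\label{alg:avg}
\begin{algorithmic}[1]
\REQUIRE $x_0\in\cC$, step sizes $\gamma_t\in(0,1]$. Set $v_0=x_0$ and $u_0=0$.
\FOR{$t=1,2,\dots$}
\STATE $y_t=(1-\gamma_t)x_{t-1}+\gamma_tv_{t-1}$ \hfill$\triangleright$ Extrapolation
\STATE $u_t=(1-\gamma_t)u_{t-1}+\gamma_t\nabla f(y_t)$ \hfill$\triangleright$ Gradient averaging
\STATE $v_t\in\argmin_{v\in\cC}\ip{u_t}{v}$ \hfill$\triangleright$ LMO
\STATE $x_t=(1-\gamma_t)x_{t-1}+\gamma_tv_t$
\ENDFOR
\end{algorithmic}
\end{algorithm}

This iteration is not new. It is the primal-dual averaging conditional gradient method of \citet{Lan13}, an accelerated scheme in the style of \citet{Nes05} with no prox-function. Lan bounded its error in terms of the distances $\|v_t-v_{t-1}\|$, and \citet{Li21} obtained $\tilde\cO(T^{-2})$ rates for it on certain norm balls. A variant without gradient averaging was studied on uniformly convex sets in \citep{KdP21}. Our contribution is the analysis, together with the step sizes and restarts it suggests.

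\paragraph{Proof Sketch.} In Algorithm~\ref{alg:fw}, a step of size $\gamma$ toward a vertex at distance $r$ loses about $L\gamma^2r^2$ to smoothness and gains about $\gamma\alpha c\,r^q$ from curvature. In Algorithm~\ref{alg:avg}, $r$ becomes the distance between consecutive vertices. The loss is still $L\gamma^2r^2$, but the gain is now $\alpha c\,r^q$, without the factor $\gamma$, because the whole averaged gradient acts on the curvature. The worst $r$ leaves an error of order $\gamma^{2q/(q-2)}$ per step. With $\gamma\approx1/T$, these errors add up to $T^{-(q+2)/(q-2)}$. Curvature stabilizes Follow-The-Leader in a similar way \citep{Hua17}. What remains is to prevent the averaged gradients from cancelling.

\subsection{Scaling Inequality and One-Step Estimates}
The first lemma is \citep[Lemma~2.1]{KdP20} up to a factor of two.

\begin{lemma}\label{lem:scaling}
Let $\cC$ be compact and $(\alpha,q)$-uniformly convex, $u\in\R^d$ and $v\in\argmin_{\cC}\ip{u}{\cdot}$. Then
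\begin{equation}\label{eq:scaling}\tag{Scaling}
\ip{u}{x-v}\ge\alpha\|u\|_*\|x-v\|^q\qquad\text{for all }x\in\cC.
\end{equation}
Moreover, one may always take $D\le(2/\alpha)^{1/(q-1)}$.
\end{lemma}
\begin{proof}
Compare $v$ with the minimizer of $\ip{u}{\cdot}$ over the ball of Definition~\ref{def:uc} centered at $\eta x+(1-\eta)v$. This gives $\eta\ip{u}{x-v}\ge\eta(1-\eta)\alpha\|u\|_*\|x-v\|^q$. Divide by $\eta$ and let $\eta\to0$. If $D$ is the exact diameter, then $\cC$ contains a ball of radius $\alpha D^q/4$, so $\alpha D^q/2\le D$.
\end{proof}

For a solution $x^*$ and the iterates of Algorithm~\ref{alg:avg}, define
\[
S_t\triangleq\ip{u_t}{x^*-v_t}\ge0,\qquad E_t\triangleq h_t+S_t,\qquad P_t\triangleq\ip{u_t}{x_t-x^*}.
\]
Thus $E_0=h_0$ and $P_0=0$. The quantity $E_t$ bounds the primal gap, and $P_t$ will bound $\|u_t\|_*$ from below in Section~\ref{ssec:heb}. A single error term, which does not depend on $x^*$, governs both.

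\begin{lemma}\label{lem:step}
Let $r_t\triangleq\|v_t-v_{t-1}\|$ and $\delta_t\triangleq\frac L2\gamma_t^2r_t^2-(1-\gamma_t)\ip{u_{t-1}}{v_t-v_{t-1}}$. For all $t\ge1$,
\begin{align}
E_t&\le(1-\gamma_t)E_{t-1}+\delta_t,\label{eq:E}\\
P_t&\ge(1-\gamma_t)^2P_{t-1}+\gamma_t\big(h_t-(1-\gamma_t)S_{t-1}-\delta_t\big).\label{eq:P}
\end{align}
If $\cC$ is $(\alpha,q)$-uniformly convex, then also
\begin{equation}\label{eq:delta}
\delta_t\le\tfrac L2\gamma_t^2r_t^2-(1-\gamma_t)\alpha\|u_{t-1}\|_*r_t^q.
\end{equation}
\end{lemma}
\begin{proof}
Write $\gamma=\gamma_t$ and $m(x)=f(y_t)+\ip{\nabla f(y_t)}{x-y_t}$, so that $m\le f$ on $\cC$. Since $x_t-y_t=\gamma(v_t-v_{t-1})$, smoothness gives
\begin{equation}\label{eq:smooth}
f(x_t)\le m(x_t)+\tfrac L2\gamma^2r_t^2.
\end{equation}
We also have the identity
\begin{equation}\label{eq:id}
\ip{u_{t-1}}{x^*-v_t}=S_{t-1}-\ip{u_{t-1}}{v_t-v_{t-1}}.
\end{equation}
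As $m$ is affine, $m(x_t)=(1-\gamma)m(x_{t-1})+\gamma m(x^*)+\gamma\ip{\nabla f(y_t)}{v_t-x^*}$. With \eqref{eq:smooth} and the definition of $u_t$, we get
\begin{align*}
h_t&\le(1-\gamma)h_{t-1}+\gamma\ip{\nabla f(y_t)}{v_t-x^*}+\tfrac L2\gamma^2r_t^2,\\
S_t&=(1-\gamma)\ip{u_{t-1}}{x^*-v_t}-\gamma\ip{\nabla f(y_t)}{v_t-x^*}.
\end{align*}
Adding these and using \eqref{eq:id} proves \eqref{eq:E}. Next, expanding $u_t$ and $x_t$,
\[
P_t=(1-\gamma)^2P_{t-1}-\gamma(1-\gamma)\ip{u_{t-1}}{x^*-v_t}+\gamma\big(m(x_t)-m(x^*)\big).
\]
By \eqref{eq:smooth}, $m(x_t)-m(x^*)\ge h_t-\frac L2\gamma^2r_t^2$, and \eqref{eq:id} then gives \eqref{eq:P}. Finally, $v_{t-1}$ minimizes $\ip{u_{t-1}}{\cdot}$ over $\cC$, also when $t=1$. Hence \eqref{eq:delta} follows from \eqref{eq:scaling}.
\end{proof}

\subsection{Optimal Rate for a Non-Vanishing Gradient}
We now state the main result. The gradient bound is needed only at the solution.

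\begin{theorem}\label{th:main}
Let $f$ be convex and $L$-smooth and let $\cC$ be compact and $(\alpha,q)$-uniformly convex, both for the same arbitrary norm. Assume $\|\nabla f(x^*)\|_*\ge c>0$.
\begin{enumerate}
\item[(i)] Let $q>2$ and $\ell\ge2(q+2)/(q-2)$. There is $T_0$, depending only on $(\ell,q,\alpha,c,L)$, such that Algorithm~\ref{alg:avg} with $\gamma_t=\ell/(t+\ell-1)$ satisfies
\[
f(x_T)-f(x^*)\le2L\Big(\frac{2L}{\alpha c}\Big)^{\frac2{q-2}}\Big(\frac\ell T\Big)^{\frac{q+2}{q-2}}\qquad\text{for all }T\ge T_0.
\]
Moreover, $f(x_T)-f(x^*)\le\ell LD^2/T$ for all $T\ge1$.
\item[(ii)] Let $q=2$ and $\bar\gamma\triangleq\min\{1/2,\sqrt{\alpha c/(2L)}\}$. There is $T_0$, depending only on $(\alpha,c,L)$, such that Algorithm~\ref{alg:avg} with $\gamma_t=2/(t+1)$ for $t\le T_0$ and $\gamma_t=\bar\gamma$ afterwards satisfies
\[
f(x_T)-f(x^*)\le LD^2(1-\bar\gamma)^{T-T_0}\qquad\text{for all }T\ge T_0.
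\]
\end{enumerate}
\end{theorem}

\begin{remark}
The steps in (i) do not involve $L$, $\alpha$, $c$ or the norm. For instance, $\ell=10$ works for every $q\ge3$. The steps in (ii) do use the constants. After the burn-in, they replace the classical factor $L/(\alpha c)$ in front of $\log(1/\epsilon)$ by its square root.
\end{remark}

We first show that the averaged gradient stays away from zero after a burn-in.

\begin{lemma}\label{lem:burn}
Under the assumptions of Theorem~\ref{th:main}, let $\ell\ge2$ and $\gamma_t=\ell/(t+\ell-1)$. Then $E_t\le LD^2\gamma_t$ for all $t\ge1$. Moreover, there is $t_0$, depending only on $(\ell,q,\alpha,c,L)$, such that $\gamma_t\le1/2$ and $\|u_t-\nabla f(x^*)\|_*\le c/2$ for all $t\ge t_0$.
\end{lemma}
\begin{proof}
By \eqref{eq:delta}, $\delta_t\le LD^2\gamma_t^2/2$. Since $\gamma_1=1$, \eqref{eq:E} gives $E_1\le LD^2/2$. Lemma~\ref{lem:rec} with $b=s=1$ then yields $E_t\le LD^2\gamma_t$.

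The point $x^*$ minimizes $\ip{\nabla f(x^*)}{\cdot}$ over $\cC$, so convexity and \eqref{eq:scaling} give
\begin{equation}\label{eq:growth}
h(x)\ge\alpha c\|x-x^*\|^q\qquad\text{for all }x\in\cC.
\end{equation}
Since $\|y_t-x_t\|\le\gamma_tD$, it follows that
\[
\|\nabla f(y_t)-\nabla f(x^*)\|_*\le L\big(LD^2\gamma_t/(\alpha c)\big)^{1/q}+LD\gamma_t.
\]
The right-hand side decreases to zero. Let $t_1$ be the first index at which it is at most $c/4$, and set $a_t=\|u_t-\nabla f(x^*)\|_*$. For $t\ge1$, $u_t$ is a convex combination of gradients at points of $\cC$, so $a_t\le LD$. For $t>t_1$ we have $a_t-c/4\le(1-\gamma_t)(a_{t-1}-c/4)$. By the product bound in Lemma~\ref{lem:rec},
\[
a_t\le c/4+LD(\gamma_t/\gamma_{t_1})^\ell\qquad\text{for }t\ge t_1.
\]
Take for $t_0$ the first $t\ge t_1$ at which the last term is at most $c/4$ and $\gamma_t\le1/2$. Defining $t_1$ and $t_0$ with $D=(2/\alpha)^{1/(q-1)}$ removes their dependence on $D$.
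\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Whenever $\gamma_t\le1/2$ and $\|u_{t-1}-\nabla f(x^*)\|_*\le c/2$, inequality \eqref{eq:delta} gives
\begin{equation}\label{eq:key}
\delta_t\le\frac L2\gamma_t^2r_t^2-\frac{\alpha c}4r_t^q.
\end{equation}

(i) Let $b=(q+2)/(q-2)$. By Lemma~\ref{lem:burn}, \eqref{eq:key} holds for all $t>t_0$. Its right-hand side is positive only if $r_t^{q-2}<2L\gamma_t^2/(\alpha c)$. Since $2+4/(q-2)=b+1$, we obtain
\[
\delta_t\le B\gamma_t^{b+1},\qquad B\triangleq\frac L2\Big(\frac{2L}{\alpha c}\Big)^{2/(q-2)}.
\]
Now \eqref{eq:E} and Lemma~\ref{lem:rec} give, for $T\ge t_0$,
\[
h_T\le E_T\le2B\gamma_T^b+LD^2(\gamma_T/\gamma_{t_0})^\ell.
\]
Take $D=(2/\alpha)^{1/(q-1)}$ here. Since $\ell>b$, the second term is at most the first from some $T_0(\ell,q,\alpha,c,L)$ on. The two claims follow from $\gamma_T\le\ell/T$ and Lemma~\ref{lem:burn}.

(ii) Let $\bar E=\frac{\alpha c}2(\frac c{2L})^2$. By Lemma~\ref{lem:burn} with $\ell=2$, there is $T_0(\alpha,c,L)$ such that
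\begin{equation}\label{eq:inv}
E_t\le\bar E\qquad\text{and}\qquad\|u_t-\nabla f(x^*)\|_*\le c/2
\end{equation}
hold at $t=T_0$. Suppose they hold at an index $t-1\ge T_0$. By \eqref{eq:key} and the choice of $\bar\gamma$, we have $\delta_t\le0$, so $E_t\le(1-\bar\gamma)E_{t-1}$. By \eqref{eq:growth} and \eqref{eq:scaling},
\[
\alpha c\|x_{t-1}-x^*\|^2\le h_{t-1}\le\bar E,\qquad\tfrac{\alpha c}2\|v_{t-1}-x^*\|^2\le S_{t-1}\le\bar E.
\]
Hence $\|y_t-x^*\|\le c/(2L)$ and $\|\nabla f(y_t)-\nabla f(x^*)\|_*\le c/2$. So \eqref{eq:inv} holds at $t$. We conclude by induction, using $E_{T_0}\le LD^2$.
\end{proof}

\subsection{Optimal Rate with a Local Scaling Inequality}
We return to Algorithm~\ref{alg:fw} and drop uniform convexity. Following \citet{Dun79} and \citet{KdP20}, we assume only that
\begin{equation}\label{eq:local}\tag{Local-Scaling}
\ip{\nabla f(x^*)}{x-x^*}\ge\frac\alpha2\|\nabla f(x^*)\|_*\|x-x^*\|^q\qquad\text{for all }x\in\cC.
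\end{equation}
The earlier analysis bounds $\|v_t-x_t\|$ by a power of $h_t$, and so treats every iteration as if its vertex were as far away as possible. A step toward a far vertex may indeed barely decrease $f$. However, it increases the linear part $\ip{\nabla f(x^*)}{x_t-x^*}$ of the primal gap, and this part can never exceed $h_t$. We use a potential that counts such an increase as progress.

\begin{theorem}\label{th:local}
Let $f$ be convex and $L$-smooth on a compact convex set $\cC$. Assume that $\|\nabla f(x^*)\|_*\ge c>0$ and that \eqref{eq:local} holds with $q>2$. Let $M\triangleq4L(8L/(\alpha c))^{2/(q-2)}$, and let $k\ge0$ be the smallest integer with $(3/4)^kh_0\le M$. Then Algorithm~\ref{alg:fw} satisfies
\[
f(x_T)-f(x^*)\le\frac{4M}3\Big(\frac{4q}{(q-2)(T-k)}\Big)^{\frac q{q-2}}\qquad\text{for all }T>k.
\]
\end{theorem}
\begin{proof}
Let $\lambda(x)=\ip{\nabla f(x^*)}{x-x^*}$, $\sigma=\alpha c/2$ and $\eta=1-2/q$. On $\cC$ we have $\sigma\|x-x^*\|^q\le\lambda(x)\le h(x)$. Define
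\[
\Phi_t\triangleq h_t-\tfrac14\lambda(x_t),\qquad W_t\triangleq g_t+\lambda(v_t),
\]
so that $\frac34h_t\le\Phi_t\le h_t\le g_t\le W_t$. The short step satisfies $\gamma_tL\|v_t-x_t\|^2\le g_t$, hence $h_{t+1}\le h_t-\gamma_tg_t/2$. In particular, we may assume $h_t>0$ for all $t\le T$. Since $\lambda$ is affine and $\lambda(x_t)\le g_t$,
\[
\Phi_{t+1}\le\Phi_t-\frac{\gamma_t}2g_t-\frac{\gamma_t}4\big(\lambda(v_t)-\lambda(x_t)\big)\le\Phi_t-\frac{\gamma_t}4W_t.
\]
Both $\lambda(x_t)$ and $\lambda(v_t)$ are at most $W_t$, so $\|v_t-x_t\|\le2(W_t/\sigma)^{1/q}$. Using $M^\eta=4L\sigma^{-2/q}$, we get
\[
\gamma_tW_t\ge\min\Big\{W_t,\frac{\sigma^{2/q}}{4L}g_tW_t^\eta\Big\}\ge\Phi_t\min\{1,(\Phi_t/M)^\eta\}.
\]
Therefore
\[
\Phi_{t+1}\le\Phi_t\Big(1-\frac14\min\{1,(\Phi_t/M)^\eta\}\Big).
\]
The potential decreases, and it contracts by a factor $3/4$ as long as it exceeds $M$. So $\Phi_t\le M$ for $t\ge k$. For such $t$, the inequality $(1-s)^{-\eta}\ge1+\eta s$ gives $\Phi_{t+1}^{-\eta}\ge\Phi_t^{-\eta}+\eta M^{-\eta}/4$. Summing yields $\Phi_T\le M(4/(\eta(T-k)))^{1/\eta}$, and $h_T\le\frac43\Phi_T$ finishes the proof.
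\end{proof}

\subsection{Faster Rates for Arbitrary $x^*$}\label{ssec:heb}
We now allow $\nabla f(x^*)=0$. We assume a H\"olderian error bound with $\mu>0$ and $\theta\in[0,1/2]$,
\begin{equation}\label{eq:heb}\tag{HEB}
\min_{x^*\in X^*}\|x-x^*\|\le\mu\,h(x)^\theta\qquad\text{for all }x\in\cC.
\end{equation}
Every objective satisfies it with $\theta=0$ and $\mu=D$. The bound keeps individual gradients large at suboptimal points, but their average could still vanish. Inequality \eqref{eq:P} rules this out for as long as the primal gap has not dropped by a constant factor. We therefore restart the method, a standard device under error bounds \citep{RdA17}.

\paragraph{Restart Scheme.} An \emph{epoch of length $N$} runs $N$ iterations of Algorithm~\ref{alg:avg} from the current point, with $\gamma_t=t/(N(N+1))$. It then replaces the current point by the one among $x_0,\dots,x_N$ with the least value of $f$. The scheme starts from a minimizer of $\ip{\nabla f(x)}{\cdot}$ over $\cC$, for any $x\in\cC$. It runs ten epochs of length $2$, then ten of length $4$, ten of length $8$, and so on.

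\begin{lemma}\label{lem:epoch}
Let $\cC$ be compact and $(\alpha,q)$-uniformly convex, let $f$ satisfy \eqref{eq:heb}, and set
\[
\varepsilon(N)\triangleq\max\Big\{\Big(\frac{64\mu^2(16L)^q}{\alpha^2N^{q+2}}\Big)^{\frac1{q-2\theta}},\ \frac{8LD^2}{N^4}\Big\}.
\]
An epoch of length $N$ started with $h_0\ge\varepsilon(N)$ returns a point with primal gap at most $\frac34h_0$.
\end{lemma}
\begin{proof}
Suppose that $h_t>\frac34h_0$ for all $t\le N$. Let $\Gamma_t=\sum_{s\le t}\gamma_s=\frac{t(t+1)}{2N(N+1)}$. Then $\Gamma_N=1/2$, $\gamma_t\le1/2$, and $1/2\le\prod_{s\le N}(1-\gamma_s)\le e^{-1/2}$. We claim that
\begin{equation}\label{eq:claim}
\delta_1\le\frac{h_0}{16}\qquad\text{and}\qquad\delta_t\le\frac{h_0}{16N}\quad\text{for }2\le t\le N.
\end{equation}
Given the claim, \eqref{eq:E} yields $h_N\le(e^{-1/2}+\frac18)h_0<\frac34h_0$, a contradiction.

The first bound holds because $\delta_1\le LD^2/(2N^4)$. Assume \eqref{eq:claim} up to an index $t$ with $1\le t<N$, and fix any $x^*\in X^*$. For $s\le t$, \eqref{eq:E} gives $E_s\le\frac98h_0$. Hence $h_s\le\frac98h_0$ and $S_s=E_s-h_s\le\frac38h_0$. By \eqref{eq:P}, for $1\le s\le t$,
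\[
P_s\ge(1-\gamma_s)^2P_{s-1}+\gamma_s\big(\tfrac34-\tfrac38-\tfrac18\big)h_0.
\]
Unrolling from $P_0=0$ gives $\ip{u_t}{x_t-x^*}\ge\Gamma_th_0/16$. This holds for every solution, so we may choose $x^*$ nearest to $x_t$. By \eqref{eq:heb}, $\|x_t-x^*\|\le\rho\triangleq2\mu h_0^\theta$, and therefore
\[
\|u_t\|_*\ge\frac{\Gamma_th_0}{16\rho}.
\]
Since $t+1\le2t$, we also have $\gamma_{t+1}^2\le4\Gamma_t/N^2$. With $r=r_{t+1}$, \eqref{eq:delta} becomes
\[
\delta_{t+1}\le\Gamma_t\,r^2\Big(\frac{2L}{N^2}-\frac{\alpha h_0}{32\rho}r^{q-2}\Big).
\]
Let $\bar r=(Nh_0/(16L))^{1/2}$. If $r\le\bar r$, then $\delta_{t+1}\le L\bar r^2/N^2=h_0/(16N)$. The assumption $h_0\ge\varepsilon(N)$ implies $\alpha N\bar r^q\ge4\rho$, which says that the bracket is non-positive at $\bar r$. The bracket is non-increasing in $r$, so $\delta_{t+1}\le0$ if $r>\bar r$. This proves \eqref{eq:claim}.
\end{proof}

\begin{theorem}\label{th:heb}
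Let $\cC$ be compact and $(\alpha,q)$-uniformly convex with $q\ge2$. Let $f$ be convex and $L$-smooth and satisfy \eqref{eq:heb}, all for the same arbitrary norm. After $T\ge1$ LMO calls and as many gradients, the current point $\hat x$ of the restart scheme satisfies
\[
f(\hat x)-f(x^*)\le\varepsilon(T/40)\le K\max\Big\{\Big(\frac{\mu^2L^q}{\alpha^2T^{q+2}}\Big)^{\frac1{q-2\theta}},\ \frac{LD^2}{T^4}\Big\},
\]
where $K$ is an absolute constant. In particular, the rate is $\cO(T^{-(q+2)/(q-2\theta)})$.
\end{theorem}
\begin{proof}
By smoothness and convexity, the starting point has gap at most $LD^2/2\le\varepsilon(1)$. Since $(q+2)/(q-2\theta)\le4$, we have $\varepsilon(2N)\ge\varepsilon(N)/16$. Epochs never increase the gap, and $(3/4)^{10}<1/16$. By Lemma~\ref{lem:epoch} and induction on $j\ge0$, the gap is at most $\varepsilon(2^j)$ after $1+10(2^{j+1}-2)$ calls. For the largest $j$ such that this count is at most $T$, we have $T<40\cdot2^j$. Hence the gap is at most $\varepsilon(T/40)$. One may take $K=64\cdot16^2\cdot40^4$.
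\end{proof}

\begin{remark}
Let $q=2$ and let $f$ be strongly convex with condition number $\kappa$. Then $\theta=1/2$, $\mu^2=2\kappa/L$ and $D\le2/\alpha$, so the bound is $\cO(\kappa L/(\alpha^2T^4))$ with an absolute constant. \citet{Pok26b} has a factor of order $\kappa^{3/2}(\alpha D)^{-12}$ in place of $\kappa$, with $D$ the exact diameter, and asks whether that dependence is optimal. Theorem~\ref{th:heb} shows that it is not, for the total number of oracle calls. That method does use far fewer gradients than ours.

For $\theta=0$, the exponent $(q+2)/q$ is familiar from accelerated methods that regularize with a power of the gauge of $\cC$ \citep{ALLW18,dAGJ18}.
\end{remark}

\section{Lower Bounds for Linear Minimization Oracles}\label{sec:lower}
In this section the norm is Euclidean. A \emph{deterministic LMO method} knows $f$, all the constants, the budget $T$ and a point $x_0\in\cC$. It adaptively submits arbitrary directions $\phi_1,\dots,\phi_T$, receives a minimizer of each $\ip{\phi_k}{\cdot}$ over $\cC$, and outputs any point $\hat x\in\R^d$.

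\begin{theorem}\label{th:lower}
For each $q>2$ there is $\kappa_q>0$ with the following property. Let $L,\alpha,c>0$ and $\Lambda\triangleq L(L/(\alpha c))^{2/(q-2)}$, and let $T$ be large enough in terms of $(q,L,\alpha,c)$. In each case below, there are an $L$-smooth convex quadratic $f$ on $\R^{5T+2}$ and a point $x_0$ such that every deterministic LMO method admits a compact convex set $\cC\ni x_0$, with $\|\nabla f\|\ge c$ on $\cC$, and an LMO for $\cC$ for which the following holds.
\begin{enumerate}
\item[(i)] The set $\cC$ is $(\alpha,q)$-uniformly convex, and either $\hat x\notin\cC$ or $h(\hat x)\ge\kappa_q\Lambda T^{-(q+2)/(q-2)}$.
\item[(ii)] Inequality \eqref{eq:local} holds, and either $\hat x\notin\cC$ or $h(\hat x)\ge\kappa_q\Lambda T^{-q/(q-2)}$.
\end{enumerate}
\end{theorem}

For large $T$, Theorem~\ref{th:main}(i) with $\ell=2(q+2)/(q-2)$ and Theorem~\ref{th:local} are thus tight up to factors depending only on $q$.

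Both proofs combine the sparsity argument on the simplex \citep{Jag13,Lan13} with an adversary that chooses an orthonormal frame during the run \citep{NY83}. In (i), the coordinates receive graded slopes so that they can only be discovered in order. This is a primal counterpart of the graded offsets of \citet{GN15}. Hard curved sets for the regime without a gradient bound were built in \citep{GL26,Pok26b}.

We first normalize. If $(\tilde f,\tilde\cC)$ has constants $(1,\tilde\alpha,\tilde c)$, then $LR^2\tilde f(\cdot/R)$ on $R\tilde\cC$ has constants $(L,\tilde\alpha R^{1-q},LR\tilde c)$. Primal gaps and $\Lambda$ are both multiplied by $LR^2$. We may therefore assume
\[
L=1,\qquad\alpha=4^{-q}/(2q+1),
\]
with $c>0$ arbitrary. We also fix a unit vector $e_0$.

\subsection{A Hard Uniformly Convex Set}
Set
\[
n=4T,\qquad r=(64qcT^2)^{-1/(q-2)},\qquad\tau=qr^{q-1},\qquad\beta=\frac{qr}{cT},\qquad\omega=qnr^q=\frac{r^2}{16cT}.
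\]
Then $n\tau=r/(16cT)\le\beta$. We take $T$ large enough that $2\beta\sqrt n\le1$, $\beta r\le1$ and $\omega\le\min\{1,c\}$. For $z\in\R^n$, let
\[
\psi(z)\triangleq\beta\max\{r,\|z\|_1\}-\sum_{i=1}^n(\beta-i\tau)z_i.
\]
This function is convex. Since $0\le\beta-i\tau\le\beta$, it is $1$-Lipschitz and satisfies
\begin{equation}\label{eq:psi}
\psi(z)\ge\beta(r-\|z\|_1)_+.
\end{equation}
Given orthonormal vectors $e_1,\dots,e_n$ orthogonal to $e_0$, write each point as $x=w+\sum_{i=1}^nz_ie_i$ with $w\perp e_1,\dots,e_n$. Define
\[
F(x)\triangleq\|w\|^q+\|z\|^q+\psi(z),\qquad\cC\triangleq\{x:F(x)\le1\}.
\]
The set $\cC$ is compact and convex. It contains $x_0=0$ because $F(0)=\beta r\le1$.

\begin{lemma}\label{lem:harduc}
The set $\cC$ is $(\alpha,q)$-uniformly convex.
\end{lemma}
\begin{proof}
For Euclidean vectors $a,a'$, the parallelogram identity and $q\ge2$ give
\[
\Big\|\frac{a+a'}2\Big\|^q+\Big\|\frac{a-a'}2\Big\|^q\le\Big(\frac{\|a\|^2+\|a'\|^2}2\Big)^{q/2}\le\frac{\|a\|^q+\|a'\|^q}2.
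\]
Let $x,x'\in\cC$. One of $\|w-w'\|$ and $\|z-z'\|$ is at least $\|x-x'\|/2$, so $F(\frac{x+x'}2)\le1-4^{-q}\|x-x'\|^q$. On $\cC$ we have $\|w\|,\|z\|\le1$, so $F$ is $(2q+1)$-Lipschitz there. As $F=1$ on $\partial\cC$, the ball of radius $\alpha\|x-x'\|^q$ around the midpoint lies in $\cC$. Taking convex combinations with $x$ or $x'$ gives a ball in $\cC$ around $\eta x+(1-\eta)x'$ of radius $2\min\{\eta,1-\eta\}\alpha\|x-x'\|^q$, which is enough.
\end{proof}

The next lemma says that a call reveals at most one new vector of the frame.

\begin{lemma}\label{lem:chain}
Let $1\le k\le n$ and let $\phi\ne0$ be orthogonal to $e_k,\dots,e_n$. Then the minimizer $v$ of $\ip{\phi}{\cdot}$ over $\cC$ is determined by $\phi$ and $e_1,\dots,e_k$ alone.
\end{lemma}
\begin{proof}
The minimizer is unique by Lemmas~\ref{lem:scaling} and~\ref{lem:harduc}. Let $(w,z)$ be its coordinates. No change of $z_k,\dots,z_n$ can strictly decrease $F$, since it would produce an interior minimizer of a non-zero linear function.

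Replacing a negative $z_i$ by zero strictly decreases $F$, so $z_i\ge0$ for $i\ge k$. Suppose that $z_j>0$ for some $j>k$. If $\|z\|_1>r$, then slightly decreasing $z_j$ decreases $F$. Hence $\|z\|\le\|z\|_1\le r$. Now transfer mass from $z_j$ to $z_k$. This preserves $\|z\|_1$, and the derivative of $F$ along the transfer is
\[
q\|z\|^{q-2}(z_k-z_j)-(j-k)\tau<qr^{q-1}-\tau=0,
\]
a contradiction. Thus $z_j=0$ for all $j>k$.

Let $\phi_\perp=\phi-\sum_{i<k}\ip{\phi}{e_i}e_i$, which is orthogonal to $e_1,\dots,e_n$. If $\phi_\perp=0$, then $w=0$ by the same interior-point argument. Otherwise $w=-s\phi_\perp/\|\phi_\perp\|$, where $s=\|w\|$. In both cases $(\|w\|,z)$ is the unique solution of
\[
\min\Big\{-s\|\phi_\perp\|+\sum_{i<k}\ip{\phi}{e_i}z_i\ :\ s\ge0,\ s^q+\|z\|^q+\psi(z)\le1\Big\}.
\]
This problem involves only $\phi,e_1,\dots,e_{k-1}$, and $v=w+\sum_{i\le k}z_ie_i$.
\end{proof}

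\begin{proof}[Proof of Theorem~\ref{th:lower}(i)]
Let $f(x)=\frac12\|x-(1+c)e_0\|^2$. On $\cC$ we have $\ip{e_0}{x}\le\|w\|\le1$, so $\|\nabla f\|\ge c$.

At call $k$, choose a unit vector $e_k$ orthogonal to $e_0,\dots,e_{k-1}$ and to $\phi_1,\dots,\phi_k$. Return the point given by Lemma~\ref{lem:chain}, or $x_0$ if $\phi_k=0$. Once the method has output $\hat x$, complete the frame with $e_{T+1},\dots,e_n$ orthogonal to all the queries and to $\hat x$. The dimension $n+T+2=5T+2$ allows this. By Lemma~\ref{lem:chain}, all the answers are correct for the resulting set $\cC$.

Suppose that $\hat x\in\cC$, with coordinates $(w,z)$, and let $s=\|z\|_1$. The vector $z$ has at most $T$ non-zero entries, so $\|z\|^2\ge s^2/T$. Moreover $\|w\|\le(1-\psi(z))^{1/q}\le1-\psi(z)/q$. Using \eqref{eq:psi} and $c\beta/q=r/T$,
\[
f(\hat x)\ge\frac12\Big(c+\frac{\psi(z)}q\Big)^2+\frac{\|z\|^2}2\ge\frac{c^2}2+\frac rT(r-s)_++\frac{s^2}{2T}\ge\frac{c^2}2+\frac{r^2}{2T}.
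\]
On the other hand, $\bar z=(r/n,\dots,r/n)$ satisfies $\|\bar z\|^q+\psi(\bar z)\le r^q+\tau r(n+1)/2\le\omega$. Hence $\bar x=(1-\omega)e_0+\frac rn\sum_{i=1}^ne_i$ lies in $\cC$, and
\[
f(\bar x)=\frac{(c+\omega)^2}2+\frac{r^2}{8T}\le\frac{c^2}2+2c\omega+\frac{r^2}{8T}=\frac{c^2}2+\frac{r^2}{4T}.
\]
Therefore
\[
h(\hat x)\ge\frac{r^2}{4T}=\frac14\Big(\frac\alpha{64q}\Big)^{2/(q-2)}\Lambda\,T^{-(q+2)/(q-2)},
\]
and the normalized $\alpha$ depends only on $q$.
\end{proof}

\subsection{A Hard Set with a Local Scaling Inequality}
Here the solution is a vertex placed just beyond a simplex, where the oracle never has to reveal it.

\begin{proof}[Proof of Theorem~\ref{th:lower}(ii)]
Let $n=T+2$ and $r=(4\alpha cn)^{-1/(q-2)}$, with $T$ large enough that $r\le c$. For orthonormal $e_1,\dots,e_n$ orthogonal to $e_0$, set
\[
f(x)=\tfrac12\|x+ce_0\|^2,\qquad x^*=\frac r{2n}\sum_{i=1}^ne_i,\qquad\cC=\operatorname{conv}\{re_1,\dots,re_n,x^*\}.
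\]
Then $c\le\|\nabla f\|\le2c$ on $\cC$. For each $i$ we have $\|re_i-x^*\|\le r$, so
\[
\ip{\nabla f(x^*)}{re_i-x^*}=\frac{r^2}{4n}=\alpha cr^q\ge\frac\alpha2\|\nabla f(x^*)\|\,\|re_i-x^*\|^q.
\]
The left-hand side of \eqref{eq:local} is affine in $x$ and the right-hand side is convex. The inequality therefore extends from the generating points to all of $\cC$. In particular, $x^*$ solves \eqref{eq:opt}.

Fix $e_1$ in advance and let $x_0=re_1$. At call $k$, choose $e_{k+1}$ orthogonal to $e_0,\dots,e_k$ and to $\phi_1,\dots,\phi_k$. Return the first point among $re_1,\dots,re_{k+1}$ that minimizes $\ip{\phi_k}{\cdot}$. At the end, choose $e_n$ orthogonal to the previous vectors, to all the queries and to $\hat x$.

These answers are correct. The value $m$ attained at call $k$ satisfies $m\le0$, since $e_{k+1}\perp\phi_k$. Later vertices have value $0$, and $\ip{\phi_k}{x^*}\ge m/2\ge m$.

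If $\hat x\in\cC$, then $\hat x\perp e_n$ forces $\hat x\in\operatorname{conv}\{re_1,\dots,re_{n-1}\}$, so $\|\hat x\|^2\ge r^2/n$. Hence
\[
h(\hat x)=\frac{\|\hat x\|^2-\|x^*\|^2}2\ge\frac{3r^2}{8n}=\frac38\,4^{-2/(q-2)}\Lambda\,n^{-q/(q-2)},
\]
and $n\le3T$ concludes the proof.
\end{proof}

\section{Examples with Classic Norm Balls}\label{sec:examples}
For $p>2$, the $\ell_p$ and $p$-Schatten norms satisfy Clarkson's inequality
\[
\Big\|\frac{x+y}2\Big\|^p+\Big\|\frac{x-y}2\Big\|^p\le\frac{\|x\|^p+\|y\|^p}2,
\]
see \citep{BCL94}. For $x,y$ in the unit ball, it gives $\|\frac{x+y}2\|\le1-2^{-p}\|x-y\|^p/p$. As in Lemma~\ref{lem:harduc}, these balls are then $(2^{-p}/p,p)$-uniformly convex for their own norms. Theorem~\ref{th:main} applies whenever the ball contains no critical point of $f$. For $p=3,4,6$ it gives the rates $T^{-5}$, $T^{-3}$ and $T^{-2}$, where \citep[Theorem~2.2]{KdP20} gives $T^{-3}$, $T^{-2}$ and $T^{-3/2}$.

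Now add any closed convex constraints that the solution already satisfies. The feasible set may acquire flat faces, but \eqref{eq:local} still holds. For Algorithm~\ref{alg:fw} and the same values of $p$, Theorem~\ref{th:local} gives $T^{-3}$, $T^{-2}$ and $T^{-3/2}$, where \citep[Theorem~2.5]{KdP20} gives $T^{-3/2}$, $T^{-6/5}$ and $T^{-15/14}$.

\section{Conclusion}
For $q>2$ and a non-vanishing gradient, the best dimension-free rate of deterministic LMO methods depends on where the set is curved. With curvature only at the solution, it is $T^{-q/(q-2)}$, and the original Frank-Wolfe algorithm attains it. With uniform convexity, it is $T^{-(q+2)/(q-2)}$, and averaging the gradients attains it at the same oracle cost per iteration.

Our lower bounds use sets that depend on $T$, in a dimension proportional to $T$, and they do not cover randomized methods. We also do not prove that Theorem~\ref{th:main}(ii), or Theorem~\ref{th:heb} with $\theta<1/2$, is optimal.

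\begin{thebibliography}{99}\small
\bibitem[Abernethy et~al.(2018)]{ALLW18} J.~Abernethy, K.~A. Lai, K.~Y. Levy, and J.-K. Wang. Faster rates for convex-concave games. In \emph{COLT}, 2018.
\bibitem[Ball et~al.(1994)]{BCL94} K.~Ball, E.~A. Carlen, and E.~H. Lieb. Sharp uniform convexity and smoothness inequalities for trace norms. \emph{Invent. Math.}, 115:463--482, 1994.
\bibitem[d'Aspremont et~al.(2018)]{dAGJ18} A.~d'Aspremont, C.~Guzm\'an, and M.~Jaggi. Optimal affine-invariant smooth minimization algorithms. \emph{SIAM J. Optim.}, 28(3), 2018.
\bibitem[Dunn(1979)]{Dun79} J.~C. Dunn. Rates of convergence for conditional gradient algorithms near singular and nonsingular extremals. \emph{SIAM J. Control Optim.}, 17(2):187--211, 1979.
\bibitem[Frank and Wolfe(1956)]{FW56} M.~Frank and P.~Wolfe. An algorithm for quadratic programming. \emph{Naval Res. Logist. Quart.}, 3:95--110, 1956.
\bibitem[Garber and Hazan(2015)]{GH15} D.~Garber and E.~Hazan. Faster rates for the Frank-Wolfe method over strongly-convex sets. In \emph{ICML}, 2015.
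\bibitem[Grimmer and Liu(2026)]{GL26} B.~Grimmer and N.~Liu. Lower bounds for linear minimization oracle methods optimizing over strongly convex sets. arXiv:2602.22608, 2026.
\bibitem[Guzm\'an and Nemirovski(2015)]{GN15} C.~Guzm\'an and A.~Nemirovski. On lower complexity bounds for large-scale smooth convex optimization. \emph{J. Complexity}, 31(1):1--14, 2015.
\bibitem[Halbey et~al.(2026)]{Hal26} J.~Halbey, D.~Deza, M.~Zimmer, C.~Roux, B.~Stellato, and S.~Pokutta. Lower bounds for Frank-Wolfe on strongly convex sets. arXiv:2602.04378, 2026.
\bibitem[Huang et~al.(2017)]{Hua17} R.~Huang, T.~Lattimore, A.~Gy\"orgy, and C.~Szepesv\'ari. Following the leader and fast rates in online linear prediction: Curved constraint sets and other regularities. \emph{J. Mach. Learn. Res.}, 18, 2017.
\bibitem[Jaggi(2013)]{Jag13} M.~Jaggi. Revisiting Frank-Wolfe: Projection-free sparse convex optimization. In \emph{ICML}, 2013.
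\bibitem[Kerdreux et~al.(2020)]{KdP20} T.~Kerdreux, A.~d'Aspremont, and S.~Pokutta. Projection-free optimization on uniformly convex sets. arXiv:2004.11053, 2020. Statement numbers refer to the arXiv text.
\bibitem[Kerdreux et~al.(2021)]{KdP21} T.~Kerdreux, A.~d'Aspremont, and S.~Pokutta. Local and global uniform convexity conditions. arXiv:2102.05134, 2021.
\bibitem[Lan(2013)]{Lan13} G.~Lan. The complexity of large-scale convex programming under a linear optimization oracle. arXiv:1309.5550, 2013.
\bibitem[Levitin and Polyak(1966)]{LP66} E.~S. Levitin and B.~T. Polyak. Constrained minimization methods. \emph{USSR Comput. Math. Math. Phys.}, 6(5):1--50, 1966.
\bibitem[Li et~al.(2021)]{Li21} B.~Li, M.~Couti\~no, G.~B. Giannakis, and G.~Leus. A momentum-guided Frank-Wolfe algorithm. \emph{IEEE Trans. Signal Process.}, 69, 2021.
\bibitem[Nemirovski and Yudin(1983)]{NY83} A.~Nemirovski and D.~Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.
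\bibitem[Nesterov(2005)]{Nes05} Y.~Nesterov. Smooth minimization of non-smooth functions. \emph{Math. Program.}, 103:127--152, 2005.
\bibitem[Pe\~na(2023)]{Pen23} J.~Pe\~na. Affine invariant convergence rates of the conditional gradient method. \emph{SIAM J. Optim.}, 2023. arXiv:2112.06727.
\bibitem[Pokutta(2026a)]{Pok26a} S.~Pokutta. Frank-Wolfe beyond $1/t$ convergence. arXiv:2604.28006, 2026.
\bibitem[Pokutta(2026b)]{Pok26b} S.~Pokutta. The optimal $T^{-4}$ rate for linear-oracle optimization over strongly convex sets. arXiv:2612.16902, 2026.
\bibitem[Roulet and d'Aspremont(2017)]{RdA17} V.~Roulet and A.~d'Aspremont. Sharpness, restart and acceleration. In \emph{NIPS}, 2017.
\bibitem[Wirth et~al.(2023)]{WPP23} E.~Wirth, J.~Pe\~na, and S.~Pokutta. Accelerated affine-invariant convergence rates of the Frank-Wolfe algorithm with open-loop step-sizes. arXiv:2310.04096, 2023.
\end{thebibliography}

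\appendix
\section{A Recursion for Open-Loop Steps}\label{app:rec}
Estimates of the following kind are standard. We include a proof to fix the constants.

\begin{lemma}\label{lem:rec}
Let $b\ge1$, $\ell\ge2b$, $B\ge0$ and $\gamma_t=\ell/(t+\ell-1)$. For integers $T\ge s\ge1$, we have $\prod_{t=s+1}^T(1-\gamma_t)\le(\gamma_T/\gamma_s)^\ell$. If moreover $a_t\le(1-\gamma_t)a_{t-1}+B\gamma_t^{b+1}$ for all $t>s$, then
\[
a_T\le2B\gamma_T^b+(a_s-2B\gamma_s^b)_+\,(\gamma_T/\gamma_s)^\ell.
\]
\end{lemma}
\begin{proof}
For $t\ge2$ we have $\gamma_t/\gamma_{t-1}=1-\gamma_t/\ell$. Bernoulli's inequality gives $(\gamma_t/\gamma_{t-1})^\ell\ge1-\gamma_t$, which proves the product bound. It also gives $(\gamma_t/\gamma_{t-1})^b\ge1-\gamma_t/2$. Since $1-\gamma_t\le(1-\gamma_t/2)^2$, we deduce $(1-\gamma_t)\gamma_{t-1}^b\le(1-\gamma_t/2)\gamma_t^b$. Hence
\[
a_t-2B\gamma_t^b\le(1-\gamma_t)a_{t-1}-2B(1-\gamma_t/2)\gamma_t^b\le(1-\gamma_t)\big(a_{t-1}-2B\gamma_{t-1}^b\big).
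\]
Iterating this inequality and applying the product bound gives the result.
\end{proof}

\end{document}
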